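\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\ns{\operatorname{NS}}
\newcommand\taut{\operatorname{Taut}}
\newcommand\End{\operatorname{End}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\aut{\operatorname{Aut}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\CH{\operatorname{CH}}
\newcommand\dA{\mathrm{A}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}
\newcommand\F{\mathcal{F}}
\newcommand\tC{\widetilde{C}}
\newcommand\Prat{\ensuremath{(\mathrm{P})}}
\newcommand\Palg{\ensuremath{(\mathrm{P}_{\mathrm{alg}})}}

\begin{document}

\title{Tautological rings on Jacobian varieties with extra endomorphisms}
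\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Richez showed that, modulo algebraic equivalence, the images of a curve under the group ring of a group of automorphisms generate their tautological ring for the Pontryagin product. We prove this modulo rational equivalence, where some zero-cycles must be added, and we study how far the lifted theorem extends to other algebras of endomorphisms. It holds for all curves of genus $g$ and all Rosati-stable algebras if and only if $g\le 4$. For a very general covering of a curve of large genus it holds only for group algebras, even modulo algebraic equivalence.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are complex. For an abelian variety $X$, let $\CH(X)$ be its Chow ring with rational coefficients and $\dA(X)$ the quotient by algebraic equivalence. Both carry the intersection product and the Pontryagin product $*$. By \cite{B2}, a cycle $x$ of dimension $d$ is a sum of components $x_{(s)}$ such that $k_*x_{(s)}=k^{2d+s}x_{(s)}$ for $k\in\Z$. We call $s$ the \emph{level}. Given a family $\mathcal J$ of cycles, $\taut_X(\mathcal J)$ is the smallest subspace which contains $\mathcal J$ and the units $[X]$, $[0]$, and is closed under both products and all $k_*$, $k^*$.

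Let $C$ be a smooth projective curve of genus $g\ge2$, embedded in its Jacobian $J$ by means of a point $P$. Divisors on $C$ are regarded as zero-cycles on $J$. We write $\F$ for the Fourier transform of $J$ and $\pi\mapsto\pi^\dagger$ for the Rosati involution of $\End^0(J)=\End(J)\otimes\Q$. To a Rosati-stable $\Q$-subalgebra $E\subset\End^0(J)$, always containing $1$, we attach
\[
T_E=T_E(C;J):=\taut_J\big(\{\pi_*C\mid \pi\in E\}\big)\subset\CH(J)
\]
and its image $R_E\subset\dA(J)$. For $G\subset\aut(C)$, we denote by $\Z[G]$ and $\Q[G]$ the images of the group rings in $\End^0(J)$.

Generators for $R_\Q$ were found by Beauville \cite{B3}, and for $T_\Q$ by Polishchuk \cite{P1}. The main theorem of Richez \cite[Theorem 1]{R} says that $R_{\Q[G]}$ is generated for the Pontryagin product by the $\pi_*C_{(s)}$, and for the intersection product by the $\pi^*N^i(w)$, where $N^i(w)=\pm\F(C_{(i-1)})$. He leaves open the problem of lifting this to rational equivalence. We solve that problem, and then ask whether the endomorphisms need to come from automorphisms.

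After the preliminaries of \S\ref{sec:prelim}, we give in \S\ref{sec:general} a finite system of generators of $T_E$ for every $E$, using brackets of cycles. This part follows ideas of Polishchuk \cite{P2}, who studied such brackets, proved that Pontryagin products of cycles of dimension $\le1$ form a Fourier-stable ring, and constructed finite-dimensional Fourier-stable subrings; see \cite{OS} for a more general finiteness theorem. Our concern is to decide when the brackets produce new classes.

In \S\ref{sec:aut} we treat automorphisms. For $\sigma\in\aut(C)$, $\sigma\ne1$, let $F_\sigma$ be the divisor of fixed points of $\sigma$, and put $F_1=-K_C$.

\begin{theorem}\label{th:chow}
For every group $G\subset\aut(C)$, the ring $T_{\Q[G]}(C;J)\subset\CH(J)$ is generated
\begin{enumerate}
\item for the intersection product by the $\pi^*\F(C_{(s)})$ and $\pi^*\F((F_\sigma)_{(s)})$,
\item for the Pontryagin product by the $\pi_*C_{(s)}$ and $\pi_*(F_\sigma)_{(s)}$,
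\end{enumerate}
with $\pi\in\Z[G]$, $\sigma\in G$ and $0\le s\le g$.
\end{theorem}

Zero-cycles of positive level are algebraically trivial, so this contains Richez's theorem. The fixed divisors cannot be omitted (Remark \ref{rem:fixed}). We also describe the induced ring on every abelian subvariety whose norm endomorphism lies in $\Q[G]$ (Corollary \ref{cor:sub}). In \cite[Theorems 2--4]{R} this is done modulo algebraic equivalence, for the two subvarieties defined by a central element.

Theorem \ref{th:chow} shows that group algebras have the following two properties. The first implies the second, and the second is the conclusion of Richez's theorem.
\begin{itemize}
\item[\Prat] $T_E$ is generated for $*$ by its zero-cycles and the $\pi_*C$, $\pi\in E$.
\item[\Palg] $R_E$ is generated for $*$ by the $\pi_*C$, $\pi\in E$.
\end{itemize}
In \S\ref{sec:genus} we find the exact range of genera in which \Prat{} requires no hypothesis on $E$.

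\begin{theorem}\label{th:genus}
Property \Prat{} holds for every pointed curve of genus $g$ and every Rosati-stable algebra $E\subset\End^0(J)$ if and only if $g\le4$.
\end{theorem}

In \S\ref{sec:cover} we prove a converse of Theorem \ref{th:chow} and of Richez's theorem. A \emph{very general} covering is one which is very general among the coverings of its topological type, the base curve and the branch points being allowed to move.

\begin{theorem}\label{th:converse}
Let $f:C\to C'$ be a very general covering of degree $n\ge2$ and of any topological type, with $g(C')\ge 2\cdot n!+\binom{2n+3}{2}$. For a Rosati-stable algebra $E\subset\End^0(J)$ the following are equivalent:
\begin{enumerate}
\item $E$ has property \Prat;
\item $E$ has property \Palg;
\item $E=\Q[G]$ for a group $G\subset\aut(C)$.
\end{enumerate}
\end{theorem}

For symmetric monodromy we can count the missing generators. We say that $f$ has $k$ \emph{split handles} if it is unramified and trivial over a compact subsurface of $C'$ of genus $k$ with connected boundary.

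\begin{theorem}\label{th:count}
Let $s\ge1$, and let $f:C\to C'$ be a very general covering of degree $n\ge3$ with monodromy group $\mathfrak S_n$ and $\binom{s+2}{2}$ split handles. Put $E=\End^0(J)$. The one-cycles of level $s$ in $R_E$ form a space whose dimension is the number of partitions of $s+2$ into at most $n$ parts. The $\pi_*C_{(s)}$ span a subspace of dimension $s+2$. In particular, in every genus $g\ge24$ there is a curve for which $\End^0(J)$ does not have property \Palg.
\end{theorem}

The last two theorems use a non-vanishing theorem of Voisin \cite{V}, recalled in \S\ref{sec:cover}. We do not determine the smallest genus in which \Palg{} fails: it lies between $5$ and $24$.

\section{Preliminaries}\label{sec:prelim}

Let $m,p,q:J\times J\to J$ be the sum and the projections. We identify $\ns(J)\otimes\Q$ with the space $\CH^1(J)_{(0)}$ of symmetric divisor classes. For such a class put $\ell_D=m^*D-p^*D-q^*D$. Let $\theta$ be the principal polarization. To $\alpha=\alpha^\dagger\in\End^0(J)$ corresponds the class $\theta_\alpha$ with $\ell_{\theta_\alpha}=(1\times\alpha)^*\ell_\theta$, and $\pi^*\theta_\alpha=\theta_{\pi^\dagger\alpha\pi}$. For a polarization $\xi=\theta_\alpha$ put $\F_\xi(x)=q_*(p^*x\cdot e^{\ell_\xi})$. Thus $\F=\F_\theta$ and $\F_\xi=\alpha^*\F$.

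We use the following standard facts \cite{B1,B2,B3}.
\begin{enumerate}
\item[(F1)] $\F$ maps $\CH^c(J)_{(s)}$ isomorphically onto $\CH^{g-c+s}(J)_{(s)}$. Moreover $\F(x*y)=\F(x)\cdot\F(y)$ and $\F\pi_*=(\pi^\dagger)^*\F$.
\item[(F2)] $e^\xi\cdot\F_\xi(x)=e^\xi*(e^{-\xi}\cdot(-1)_*x)$, and $\F_\xi(e^{\pm\xi})$ is a nonzero multiple of $e^{\mp\xi}$.
\item[(F3)] $C=C_{(0)}+\dots+C_{(g-1)}$, $\F(C_{(0)})=-\theta$, and $\theta^{g-2}$ is a multiple of $C_{(0)}*C_{(0)}$.
\item[(F4)] The map $x\mapsto[x]_{(1)}$ is an isomorphism $J(\CC)\otimes\Q\to\CH_0(J)_{(1)}$, and $[x]$ is the Pontryagin exponential of $[x]_{(1)}$.
\end{enumerate}

If $x\in\CH_d(X)_{(s)}$, then $u_*x$ is a homogeneous polynomial of degree $2d+s$ in $u\in\Hom(X,Y)$. Indeed its Fourier transform is $q_*(p^*x\cdot e^{(u\times1)^*\ell})$, where $\ell$ is the Poincar\'e class of $Y$, and $(u\times 1)^*\ell$ is additive in $u$. This defines $u_*$ for $u\in\Hom(X,Y)\otimes\Q$. For invertible $\pi\in\End^0(J)$ we have $\pi^*=\deg(\pi)(\pi^{-1})_*$. By Zariski density, a subspace stable under $\pi_*$ for $\pi\in E^\times$ is stable for all $\pi\in E$.

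For a symmetric divisor class $D$, the \emph{bracket} of two cycles is
\begin{equation}\label{eq:bracket}
\{a,b\}_D:=m_*\big(\ell_D\cdot(a\times b)\big)=D\cdot(a*b)-(D\cdot a)*b-a*(D\cdot b).
\end{equation}
It has dimension $\dim a+\dim b-1$, levels add, and $\pi_*\{a,b\}_{\pi^*D}=\{\pi_*a,\pi_*b\}_D$. By the theorem of the cube, the pull-back of $D$ by the sum map $J^r\to J$ is $\sum p_i^*D+\sum_{i<j}p_{ij}^*\ell_D$. Hence, as in \cite{B3,P2},
\begin{equation}\label{eq:order2}
D\cdot(a_1*\dots*a_r)=\sum_i(D\cdot a_i)*\prod_{k\ne i}a_k+\sum_{i<j}\{a_i,a_j\}_D*\prod_{k\ne i,j}a_k,
\end{equation}
the products being Pontryagin products.

The next lemma makes the main computation of \cite[\S4]{R} exact in the Chow ring. We state it for an auxiliary curve, which in \S\ref{sec:cover} will be a Galois closure.

\begin{lemma}\label{lem:graph}
Let $\iota:\tC\to\widetilde J$ be a curve embedded in its Jacobian by a point $P$, and let $t_\sigma=\iota(\sigma P)$ for $\sigma\in\aut(\tC)$. Let $u,v\in\Hom(\widetilde J,J)$ and $D=\theta_\alpha$. Suppose that $u^\dagger\alpha v=\sum a_\sigma\sigma$ with $a_\sigma\in\Q$, where $u^\dagger$ is the dual of $u$. Then, for every divisor $F$ on $\tC$,
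\begin{enumerate}
\item $\{u_*\tC,v_*\tC\}_D=\sum a_\sigma\big([ut_\sigma]*v_*\tC+[vt_{\sigma^{-1}}]*u_*\tC-[ut_\sigma]*(u\sigma+v)_*\tC\big)$;
\item $\{u_*\tC,v_*F\}_D=\sum a_\sigma[ut_\sigma]*\big(v_*F-(u\sigma+v)_*F\big)$;
\item if $u=v$, then $2D\cdot u_*\tC=\sum a_\sigma u_*\big([t_\sigma]+[t_{\sigma^{-1}}]-F_\sigma\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell$ be the class attached to the principal polarization of $\widetilde J$. We have $(u\times v)^*\ell_D=\sum a_\sigma(1\times\sigma)^*\ell$ and $(\iota\times\iota)^*\ell=P\times\tC+\tC\times P-\Delta$. Since $\sigma\iota(y)=\iota(\sigma y)-t_\sigma$ and $\ell$ is biadditive,
\[
(u\iota\times v\iota)^*\ell_D=\sum a_\sigma\big(\sigma P\times\tC+\tC\times\sigma^{-1}P-\{(\sigma y,y)\mid y\in\tC\}\big).
\]
Push this forward by $(x,y)\mapsto u\iota(x)+v\iota(y)$ to obtain (1). Restricting first to $\tC\times F$ gives (2). Restricting to the diagonal gives (3), because $\ell_D$ restricts to $2D$ on the diagonal of $J\times J$.
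\end{proof}

For integers $a,b$ we get $\{a_*C,b_*C\}_\theta=ab\,(a_*C+b_*C-(a+b)_*C)$. The coefficient of $a^3b^{s+1}$ gives
\begin{equation}\label{eq:Cs}
\{C_{(1)},C_{(s-1)}\}_\theta=-\tbinom{s+2}{2}\,C_{(s)}\qquad(s\ge2).
\end{equation}

\section{The tautological ring $T_E(C;J)$}\label{sec:general}

\subsection{Key-theorem}

Let $E$ be Rosati-stable and put $\ns_E=\{\theta_\alpha\mid\alpha=\alpha^\dagger\in E\}$. This space is spanned by the $\pi^*\theta$, $\pi\in E$, since $4\alpha=(1+\alpha)^2-(1-\alpha)^2$. Let $M_0$ and $M_1$ be the spans of the $\pi_*C_{(0)}$ and of the $\pi_*C_{(1)}$, $\pi\in E$. Define spaces of one-cycles and of zero-cycles of level $s$ by
\[
M_s=\sum_{D}\sum_{0<t<s}\{M_t,M_{s-t}\}_D\quad(s\ge2),\qquad
O_s=\sum_{D}\Big(D\cdot M_s+\sum_{0<t<s}\{M_t,O_{s-t}\}_D\Big)\quad(s\ge1),
\]
where $D$ runs through $\ns_E$. They are finite-dimensional, and they vanish for $s>g$.

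\begin{theorem}\label{th:key}
The ring $T_E$ is generated for the Pontryagin product by the spaces $M_s$ and $O_s$. It is finite-dimensional, and stable under $\F$ and under $\pi_*$ for all $\pi\in E$.
\end{theorem}

\begin{proof}
Let $S_0$ be the Pontryagin algebra generated by $M_0$, let $S_+$ be the one generated by the $M_s,O_s$ with $s\ge1$, and put $S=S_0*S_+$.

\emph{Step 1.} Since $\pi^*\ns_E=\ns_E$ for $\pi\in E^\times$, induction on $s$ shows that $M_s$ and $O_s$ are stable under $\pi_*$. So are $S_0$, $S_+$ and $S$. By \eqref{eq:Cs}, $\pi_*C_{(s)}\in M_s$ for all $s$. By \eqref{eq:order2}, $\ns_E\cdot S_+\subset S_+$.

\emph{Step 2.} Let $\mathcal N$ be the intersection algebra generated by $\ns_E$. By (F1) and (F3), $\F(S_0)=\mathcal N$. Polarizations are Zariski dense in $\ns_E$, so $\mathcal N$ is spanned by the $e^\xi$, and also by the $e^{-\xi}$, where $\xi=\theta_\alpha\in\ns_E$ is a polarization. By (F2), $\F(e^\xi)$ is a multiple of $(\alpha^{-1})^*e^{-\xi}\in\mathcal N$. Therefore $\F(\mathcal N)=\mathcal N$ and $S_0=\mathcal N$.

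\emph{Step 3.} It follows that $S$ is spanned by the $e^{-\xi}*x$ with $\xi$ as above and $x\in S_+$. By (F1) and (F2), for some constant $c$,
\[
\alpha^*\F(e^{-\xi}*x)=c\,e^\xi\cdot\F_\xi(x)=c\,e^\xi*\big(e^{-\xi}\cdot(-1)_*x\big).
\]
This lies in $S_0*S_+$ by Steps 1 and 2. Applying $\alpha_*$, we obtain $\F(S)\subset S$. As $S$ is finite-dimensional, $\F(S)=S$.

\emph{Conclusion.} By (F1), $S$ is closed under intersection. It is bigraded and contains the $\pi_*C$, so $T_E\subset S$. Conversely $T_E$ contains $M_0$ and $M_1$. Hence it contains $\ns_E\subset S_0$, and then all $M_s$ and $O_s$ by \eqref{eq:bracket}.
\end{proof}

\subsection{Redundant generators}

\begin{proposition}\label{prop:small}
The ring $T_E$ is generated for the Pontryagin product by its zero-cycles and the $M_s$ with $s\le\max(1,g-3)$. In particular \Prat{} holds when $g\le4$.
\end{proposition}

\begin{proof}
Let $Q$ be the algebra so generated. We prove $M_s\subset Q$ by induction on $s>\max(1,g-3)$. Let $a\in M_t$ and $b\in M_{s-t}$ with $0<t<s$, and let $D\in\ns_E$. By \eqref{eq:bracket} it suffices to show that $D\cdot(a*b)\in Q$.

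We have $a*b\in\CH^{g-2}(J)_{(s)}$, and this group is zero for $s>g-2$ by (F1). If $s=g-2$, then $a*b=\F(z)$ for a zero-cycle $z\in T_E$. The component of codimension $g-2$ of (F2), together with (F3), shows that $a*b$ is a multiple of $C_{(0)}*C_{(0)}*z$. Now \eqref{eq:order2} writes $D\cdot(a*b)$ as a sum of products of a zero-cycle of $T_E$ and a one-cycle of level $0$ of $T_E$. The latter lies in $M_0$ by Theorem \ref{th:key}.
\end{proof}

\section{The special case of automorphism groups}\label{sec:aut}

\begin{proof}[Proof of Theorem \ref{th:chow}]
Put $E=\Q[G]$, which is Rosati-stable because $\sigma^\dagger=\sigma^{-1}$. Let $Q$ be the Pontryagin algebra generated by the classes in (2). We use Lemma \ref{lem:graph} with $\tC=C$.

\emph{Step 1.} Push the zero-cycle $F_1$ forward by the endomorphism $\sigma$ of $J$. As $\sigma$ preserves the canonical class, the sum in $J$ of the points of $\sigma_*F_1-F_1$ is $(2g-2)t_\sigma$. By (F4),
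\[
(2g-2)[t_\sigma]_{(1)}=(\sigma_*F_1-F_1)_{(1)}.
\]
Thus every bigraded $G$-stable Pontryagin algebra containing $F_1$ contains all $[t_\sigma]$.

\emph{Step 2.} Lemma \ref{lem:graph}(3) gives $\theta_{\sigma+\sigma^{-1}}\cdot C=[t_\sigma]+[t_{\sigma^{-1}}]-F_\sigma$. For $\sigma=1$ this shows that $F_1\in T_E$. By Step 1 the $[t_\sigma]$ lie in $T_E$, and then so do all $F_\sigma$. Hence $Q\subset T_E$.

\emph{Step 3.} By Step 1, $Q$ contains $[\pi t_\sigma]$ for $\pi\in\Z[G]$. Let $D\in\ns_E$, and let $a,b$ be among the generators $\pi_*C$, $\pi_*F_\sigma$ of $Q$. Then $D\cdot a$ and $\{a,b\}_D$ either vanish for dimension reasons or are computed by Lemma \ref{lem:graph}. In all cases they lie in $Q$. By \eqref{eq:order2}, $\ns_E\cdot Q\subset Q$. So $Q$ is closed under brackets and contains all $M_s$ and $O_s$.

\emph{Conclusion.} Theorem \ref{th:key} gives $Q=T_E$, which is (2). Applying $\F$ gives (1).
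\end{proof}

\begin{remark}\label{rem:fixed}
Let $\sigma$ be the involution of a double covering $C\to C'$ branched at two very general points $b,b'$, where $g'=g(C')\ge2$, and take $P$ above $b$. The zero-cycles of level one in the algebra generated by the $\pi_*C$ and $\pi_*K_C$ are the multiples of $(K_C)_{(1)}$. Under (F4) and the norm map, $(K_C)_{(1)}$ and $(F_\sigma)_{(1)}$ go to $2(K_{C'}-(2g'-2)b)+(b'-b)$ and to $b'-b$. These are independent over $\Q$, so $F_\sigma$ is needed in Theorem \ref{th:chow}.
\end{remark}

For an abelian subvariety $\iota_Z:Z\hookrightarrow J$, write its norm endomorphism as $N_Z=\iota_Z\psi_Z$ with $\psi_Z:J\to Z$.

\begin{corollary}\label{cor:sub}
If $N_Z\in E$, then $\iota_Z^*T_E=\psi_{Z*}T_E$, and this space is closed under both products. If $E=\Q[G]$, it is generated for the intersection product by the restrictions of the classes in Theorem \ref{th:chow}(1), and for the Pontryagin product by the images of those in Theorem \ref{th:chow}(2). Its image in $\dA(Z)$ is then $\taut_Z(\{\psi_{Z*}\pi_*C\mid\pi\in\Z[G]\})$.
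\end{corollary}

\begin{proof}
The class $[Z]$ is a multiple of $(N_{Z*}C)^{*\dim Z}$, so it lies in $T_E$. We have $\psi_Z\iota_Z=e$ for an integer $e>0$, so $e_*\iota_Z^*x=\psi_{Z*}([Z]\cdot x)$. Hence $\iota_Z^*T_E\subset\psi_{Z*}T_E$. The dual of $\psi_Z$ is an isogeny $\widehat Z\to Z$ followed by $\iota_Z$. Since $\F(T_E)=T_E$, the Fourier transform of $Z$ shows that the two spaces have the same finite dimension. They are therefore equal. The rest follows because $\iota_Z^*$ respects the intersection product and $\psi_{Z*}$ the Pontryagin product.
\end{proof}

\section{Curves of genus at least five}\label{sec:genus}

In view of Proposition \ref{prop:small}, Theorem \ref{th:genus} requires a counterexample in each genus $g\ge5$. We obtain it by smoothing two curves glued at variable points. Such degenerations were used to detect cycles by Fakhruddin \cite{F} and Yin \cite{Y}. Here an endomorphism mixing the two components has to survive the smoothing.

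\subsection{The nodal curves and their endomorphisms}

We choose curves $C_1,C_2$ of genera $g_1+g_2=g$ and put $X=J(C_1)\times J(C_2)$. Let $V=V_1\oplus V_2$ be the Lie algebra of $X$, with the hermitian form of the polarization. The Rosati involution is the adjoint on $V$. We also choose lines $L_k\subset V_k$, and a line $L_+$ in the plane $\Pi=L_1\oplus L_2$ different from $L_1$ and $L_2$. Let $V'_k$ be the orthogonal complement of $L_k$ in $V_k$, and $L_-$ that of $L_+$ in $\Pi$.

\emph{Case $g\ge6$.} Let $f_k:C_k\to C'$ be double coverings of one elliptic curve, with $g_k\ge3$. Let $L_k$ and $L_+$ be the tangent lines to the images of $f_k^*$ and of $(f_1^*,f_2^*)$. The orthogonal projector $\varepsilon$ onto $L_+$ belongs to $\End^0(X)$. Put $E=\Q[\varepsilon]\simeq\Q\times\Q$.

\emph{Case $g=5$.} Take $g_1=2$, $g_2=3$, with $C_2$ not hyperelliptic, such that both period matrices have entries in $\Q(i)$. This is possible because such matrices are dense. Then $H_1(X,\Q)$ is a $\Q(i)$-structure on the hermitian space $V$, and every linear map defined over $\Q(i)$ belongs to $\End^0(X)$. Choose $L_1,L_2,L_+$ defined over $\Q(i)$, with $L_+$ close to $L_1$. Put $V_+=V'_1\oplus L_+$ and $V_-=V'_2\oplus L_-$, and let $\beta$ act by $\pm i$ on $V_\pm$. Then $\beta^\dagger=-\beta$. Put $E=\Q[\beta]\simeq\Q(i)$.

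Fix $P\in C_1$. For $b=(b_1,b_2)\in B:=C_1\times C_2$ with $b_1\neq P$, let $C_b$ be the pointed stable curve obtained by gluing $b_1$ to $b_2$. Its Jacobian is $X$. With fixed embeddings $C_k\subset J(C_k)$, its Abel--Jacobi image is
\begin{equation}\label{eq:Cb}
C_b=C_1+[b_1-b_2]*C_2\in\CH_1(X).
\end{equation}

\begin{lemma}\label{lem:smooth}
The curve $C_b$ is a fibre of an algebraic family of pointed curves of compact type over a smooth connected curve, with smooth general fibre, such that $E$ acts on the relative Jacobian up to isogeny.
\end{lemma}

\begin{proof}
The tangent space to the Siegel space at $X$ is $\Sym^2V$. The locus where $E$ persists is a submanifold $\mathcal S$. Its tangent space $T_{\mathcal S}$ is $\Sym^2L_+\oplus\Sym^2(L_+^\perp)$ if $g\ge6$, and $V_+\cdot V_-$ if $g=5$. In the smooth deformation space of $C_b$, the singular curves form a smooth divisor $\Delta$. We claim that the period map restricted to $\Delta$ is transverse to $\mathcal S$.

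Let $g\ge6$. A nonzero conormal vector to $\mathcal S$ is a product $\omega\omega'$ of nonzero linear forms on $V$, where $\omega$ has kernel $L_+^\perp$. The differential $\omega$ is nonzero on both components. So $\omega\omega'$ is a nonzero quadratic differential on $C_1$ or on $C_2$, and it does not annihilate the tangent space to $\Delta$.

Let $g=5$. The tangent space to $\Delta$ maps onto $\Sym^2V_1\oplus\Sym^2V_2$, of dimension $9$, while $\dim T_{\mathcal S}=6$ and $\dim\Sym^2V=15$. Let $\tau$ and $\tau'$ be the involutions of $V$ with $(+1,-1)$-eigenspaces $(V_1,V_2)$ and $(V_+,V_-)$. A vector in the intersection of our two subspaces is fixed by $\tau$ and negated by $\tau'$. It is zero, since $\tau\tau'$ is close to the identity.

Thus the preimage of $\mathcal S$ is smooth and transverse to $\Delta$. It is a germ of the relative scheme of endomorphisms of the Jacobian, which is algebraic. It remains to take the normalization of a curve in this scheme which passes through our point and is not contained in $\Delta$.
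\end{proof}

\subsection{An invariant of families of cycles}

Choose unit vectors $x_k\in V'_k$. Let $\Lambda$ be the complex exterior algebra on $\epsilon_1,\epsilon_2$. There is a ring homomorphism $H^*(B,\CC)\to\Lambda$ which kills $H^{p,q}(B)$ for $q>0$ and sends $\omega\in H^{1,0}(C_k)=V_k^*$ to $\pm\omega(x_k)\epsilon_k$. A cycle $Z\in\CH(B\times X)$ gives a map $Z^*:H^*(X,\CC)\to H^*(B,\CC)\to\Lambda$, that is, an element $\delta(Z)$ of the graded-commutative algebra
\[
\Lambda\otimes H_*(X,\CC)=\Lambda\otimes\textstyle\bigwedge(V\oplus\overline V).
\]
The map $\delta$ takes the relative Pontryagin product to the product of this algebra. It commutes with $\pi_*$, and takes intersection with a divisor of $X$ to contraction with its class.

Suppose that the very general fibre of $Z$ over $B$ is zero in $\CH(X)$. By \cite{BS}, $Z$ is equivalent to a cycle supported over a divisor of $B$. The image of $Z^*$ then has no component of type $(p,0)$, so $\delta(Z)=0$.

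For $\varphi\in\End_\CC(V)$ and an orthonormal basis $(v_j)$ of $V$, put $c_\varphi=\lambda\sum\varphi(v_j)\wedge\overline v_j$, where the constant $\lambda$ makes $c_1$ the homology class of $C_1+C_2$. Put $y_k=\epsilon_kx_k$. These elements commute, and $y_k^2=0$. Contraction with $D=\theta_\alpha$ is the signed sum of the contractions of all pairs of factors. With the bracket defined by the right side of \eqref{eq:bracket}, this gives
\begin{equation}\label{eq:rules}
\begin{gathered}
\pi_*c_\varphi=c_{\pi\varphi\pi^\dagger},\qquad D\cdot c_\varphi=\operatorname{tr}(\alpha\varphi),\\
\{c_\varphi,c_\psi\}_D=-c_{\varphi\alpha\psi+\psi\alpha\varphi},\qquad
\{c_\varphi,y_k\}_D=-\epsilon_k\,\varphi\alpha(x_k).
\end{gathered}
\end{equation}
The bracket is a derivation in each variable and vanishes on pairs of $y_k$.

Let $\varpi$ be the orthogonal projector onto $V_2$, so that $c_\varpi$ is the class of $C_2$. The graph of $b\mapsto b_1-b_2$ acts on cohomology by a ring homomorphism, so its invariant is the exponential of its part of degree one. With the appropriate signs in the definition of $\delta$, it is $e^{y_1+y_2}$. Hence the family \eqref{eq:Cb} satisfies
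\begin{equation}\label{eq:deltaC}
\delta(C_{(0)})=c_1,\qquad \delta(C_{(s)})=c_\varpi\,(y_1+y_2)^s/s!\quad(s\ge1).
\end{equation}

\subsection{End of the proof of Theorem \ref{th:genus}}

Suppose that $E$ has property \Prat{} on all the smooth curves provided by Lemma \ref{lem:smooth}. Consider the one-cycle of level $2$
\[
\zeta=\{C_{(1)},C_{(1)}\}_{\theta_\varepsilon}\quad\text{if }g\ge6,\qquad
\zeta=\{C_{(1)},(1+\beta)_*C_{(1)}\}_{\theta}\quad\text{if }g=5.
\]

\emph{Step 1.} By \Prat{} and Theorem \ref{th:key}, each of these curves satisfies a relation
\begin{equation}\label{eq:relation}
\zeta=\sum_\nu z_\nu*\pi_{\nu*}C_{(s_\nu)},
\end{equation}
where $\pi_\nu\in E$ and $z_\nu$ is a zero-cycle of level $2-s_\nu$. Each $z_\nu$ is given by a formula in $[0]$ and $C$ involving rational linear combinations, Pontryagin products, push-forwards by $E$ and intersections with $\ns_E$. There are countably many such formulas, and they make sense in families of curves of compact type.

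In a smooth projective family, the locus where a relative cycle is rationally trivial is a countable union of closed subsets. So, for each $b$, some relation \eqref{eq:relation} holds on the whole family of Lemma \ref{lem:smooth}, and hence for $C_b$. For the same reason one relation holds for all $b\in B$. Its two sides have the same invariant $\delta$.

\emph{Step 2.} The vectors $x_1,x_2$ are eigenvectors of the algebra generated by $E$ and $\varpi$. By \eqref{eq:rules} and \eqref{eq:deltaC}, $\delta(z_\nu)$ is therefore a form of degree $2-s_\nu$ in $y_1,y_2$. Let $\mathcal E\subset\End_\CC(V)$ be the complex span of the $\pi\pi^\dagger$ and $\pi\varpi\pi^\dagger$, $\pi\in E$. We conclude that
\[
\delta(\zeta)=c_\varphi\,y_1y_2\quad\text{for some }\varphi\in\mathcal E.
\]
The element $c_\varphi y_1y_2$ determines $\langle\varphi v,v\rangle$ for every $v$ orthogonal to $x_1$ and $x_2$. We shall test it on three such unit vectors, and write $\mu(\varphi)\in\CC^3$ for the three values. Let $v_\pm\in L_\pm$ be unit vectors and put $t=\langle\varpi v_+,v_+\rangle$, so that $0<t<1$. If $g_k\ge3$, let $v'_k\in V'_k$ be a unit vector orthogonal to $x_k$.

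\emph{Step 3: $g\ge6$.} We test on $(v'_1,v_-,v'_2)$. Each element of $E$ acts on these three vectors by a common scalar. So $\mu(\mathcal E)$ is spanned by $\mu(1)=(1,1,1)$ and $\mu(\varpi)=(0,1-t,1)$. As $\varepsilon x_k=0$, the rules \eqref{eq:rules} give $\delta(\zeta)=-4c_{\varpi\varepsilon\varpi}\,y_1y_2$. But
\[
\mu(\varpi\varepsilon\varpi)=(0,\,t(1-t),\,0)\notin\mu(\mathcal E),
\]
which contradicts Step 2.

\emph{Step 4: $g=5$.} We test on $(v_+,v_-,v'_2)$. Each element of $E$ acts on these vectors by scalars of equal modulus. So $\mu(\mathcal E)$ is spanned by $(1,1,1)$ and $(t,1-t,1)$. Here $t$ is small, so $t\ne\frac12$ and $(1,1,0)\notin\mu(\mathcal E)$.

Let $\varpi'=\frac12(1+\beta)\varpi(1+\beta)^\dagger\in\mathcal E$. This is an orthogonal projector. It agrees with $\varpi$ on $\Pi^\perp$ but not on $\Pi$, because $\beta$ does not commute with $\varpi$. We have
\[
\delta\big((1+\beta)_*C_{(1)}\big)=2c_{\varpi'}\big((1+i)y_1+(1-i)y_2\big).
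\]
By \eqref{eq:rules}, $\delta(\zeta)=c_\psi y_1y_2$, where modulo the span of $\varpi$ and $\varpi'$
\[
\psi\equiv-4(\varpi\varpi'+\varpi'\varpi)\equiv4(\varpi-\varpi')^2.
\]
On the plane $\Pi$ the operator $\varpi-\varpi'$ is hermitian, nonzero and traceless, so its square is a nonzero scalar. Hence $\mu((\varpi-\varpi')^2)$ is a nonzero multiple of $(1,1,0)$. This again contradicts Step 2. \qed

\section{The tautological rings of a very general covering}\label{sec:cover}

In this section all cycles are taken modulo algebraic equivalence.

\subsection{Split handles and Hecke algebras}

Let $f:C\to C'$ have degree $n\ge2$ and branch locus $\Sigma$. The first lemma adapts a pigeonhole argument of Dunfield and Thurston \cite{DT}.

\begin{lemma}\label{lem:handles}
If $g(C')\ge2\cdot n!+k$, then $f$ has $k$ split handles.
\end{lemma}

\begin{proof}
Put $N=n!$. Consider $N$ disjoint one-holed tori in a connected subsurface of $C'\setminus\Sigma$, with simple curves $a_i,b_i$ meeting once in the $i$th torus. Join the $b_i$ to a base point by otherwise disjoint arcs avoiding the $a_i$. For a suitable numbering and orientation, each product $b_{i+1}\cdots b_j$ is freely homotopic to a simple curve meeting $a_j$ once. Two of the loops $b_1\cdots b_j$, $0\le j\le N$, have the same monodromy. So one of these simple curves, say $b$, has trivial monodromy.

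Thus a connected subsurface of genus $\ge N$ contains a one-holed torus with a non-separating simple curve of trivial monodromy. Removing this torus and repeating, we find $N$ disjoint such tori in any connected subsurface of genus $\ge2N$. Run the argument again with their trivial curves as the $a_i$. A neighbourhood of $a_j\cup b$ is then a one-holed torus over which $f$ is trivial. Remove it, repeat until there are $k$ such tori, and join them by $k-1$ bands.
\end{proof}

From now on $f$ is trivial over a subsurface $S\subset C'\setminus\Sigma$ of genus $k$ with connected boundary. Number the sheets over $S$, and let $\Gamma\subset\mathfrak S_n$ be the monodromy group. It acts on $W=\Q^n$, which has an orthonormal basis $e_1,\dots,e_n$. The Galois closure $\tC$ has maps $h_1,\dots,h_n:\tC\to C$ over $C'$, with $h_i\gamma=h_{\gamma^{-1}i}$ for $\gamma\in\Gamma$.

An element $\pi$ of the Hecke algebra $\mathcal H=\End_\Gamma(W)$ defines the correspondence $h_j(x)\mapsto\sum_i\pi_{ij}h_i(x)$ on $C$. This gives a homomorphism $\mathcal H\to\End^0(J)$ taking transposition to the Rosati involution. The next lemma is close to Looijenga's results on the monodromy of such coverings \cite[Theorem 1.1]{L}. We prove directly what we need.

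\begin{lemma}\label{lem:hecke}
If $f$ is very general and $k\ge2$, then $\End^0(J)=\mathcal H$.
\end{lemma}

\begin{proof}
Let $H_S=H_1(S,\Q)\otimes W\subset H_1(C,\Q)$. An element $\pi\in\mathcal H$ acts on $H_S$ by $1\otimes\pi$, so $\mathcal H\to\End^0(J)$ is injective. Let $u\in\End^0(J)$. As $f$ is very general, $u$ is invariant under a subgroup of finite index of the monodromy group of the family of coverings. Hence, for every orientation-preserving homeomorphism of $(C',\Sigma)$ with a lift to $C$, a positive power of the lift commutes with $u$ on homology.

\emph{Step 1.} Let $c$ be a simple curve with trivial monodromy and lifts $c_1,\dots,c_n$. Its Dehn twist lifts to $1+N_c$, where $N_c(x)=\sum(x\cdot c_i)c_i$ and $N_c^2=0$. So $u$ commutes with $N_c$. For $c\subset S$, the images of the $N_c$ span $H_S$, and their restrictions to $H_S$ generate the algebra $\End(H_1(S,\Q))\otimes1$. Thus $u$ preserves $H_S$ and acts on it by $1\otimes\pi$ for some $\pi\in\End(W)$.

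\emph{Step 2.} Take disjoint simple curves $a_1,a_2\subset S$ with independent classes. The group $\Gamma$ is generated by the monodromies $\gamma$ of embedded arcs outside $S\cup\Sigma$ with ends on $\partial S$. Extend such an arc inside $S$ so as to join $a_1$ to $a_2$, and let $c$ be the band sum of $a_1$ and $a_2$ along it. Up to orientation, its lifts have the classes $a_1\otimes e_i+a_2\otimes\gamma e_i$. These span the image of $N_c$, which $u$ preserves. Hence $\pi\gamma=\gamma\pi$, and $\pi\in\mathcal H$. Subtracting $\pi$, we may assume that $u(H_S)=0$.

\emph{Step 3.} Take simple curves $a,b\subset S$ meeting once. Cut $C'$ along $a$ and cap off with two discs; the covering extends over them. Drag one disc around a loop $c$ with trivial monodromy, keeping $\Sigma$ and the other disc fixed. This isotopy lifts, and its end fixes all the lifted discs. Regluing gives a homeomorphism $\phi$ of $C$ which lifts one of $(C',\Sigma)$. If $\tilde c$ is the lift of $c$ starting on the first sheet, then
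\[
\phi^r(b\otimes e_1)\equiv b\otimes e_1\pm r\tilde c\pmod{a\otimes W}.
\]
Choosing $r>0$ so that $\phi^r$ commutes with $u$, we get $u(\tilde c)=0$.

Finally, $H_1(C,\Q)/H_S$ is spanned by loops in the connected surface $f^{-1}(C'\setminus(S\cup\Sigma))$. Join such a loop to the first sheet. Some power of it projects to a loop with trivial monodromy, and is therefore of the form $\tilde c$. So $u=0$.
\end{proof}

\subsection{One-cycles and invariants}

For $w\in W$ put $h_w=\sum w_ih_{i*}\in\Hom(\widetilde J,J)\otimes\Q$ and $z(w)=h_{w*}\tC\in\dA_1(J)$. We have $h_w\gamma=h_{\gamma^{-1}w}$, and $\pi h_w=h_{\pi w}$ for $\pi\in\mathcal H$. Therefore
\begin{equation}\label{eq:z}
z(\gamma w)=z(w),\qquad z(\pi e_1)=\deg(h_1)\,\pi_*C.
\end{equation}
Also $h_i^*h_{j*}=\sum_{\gamma j=i}\gamma$, so $h_v^\dagger\alpha h_w=\sum_\gamma\langle v,\alpha\gamma w\rangle\gamma$ for symmetric $\alpha\in\mathcal H$. Lemma \ref{lem:graph}(1) gives
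\begin{equation}\label{eq:zz}
\{z(v),z(w)\}_{\theta_\alpha}=\sum_{\gamma\in\Gamma}\langle v,\alpha\gamma w\rangle\big(z(v)+z(w)-z(v+\gamma w)\big).
\end{equation}

For $d\ge2$, the space $I_d=(\Sym^dW)^\Gamma$ is spanned by the elements $[w]_d=\sum_\gamma(\gamma w)^d/d!$. The class $z(w)_{(d-2)}$ is a $\Gamma$-invariant homogeneous polynomial of degree $d$ in $w$. So there is a linear map
\[
\mathcal Z:I_d\to\dA_1(J)_{(d-2)},\qquad[w]_d\mapsto z(w)_{(d-2)}.
\]
Comparing the terms of bidegree $(d,d')$ in \eqref{eq:zz}, we find for $A\in I_d$ and $A'\in I_{d'}$
\begin{equation}\label{eq:grad}
\{\mathcal Z(A),\mathcal Z(A')\}_{\theta_\alpha}=-\mathcal Z\Big(\sum_{i,j}\alpha_{ij}\frac{\partial A}{\partial e_i}\frac{\partial A'}{\partial e_j}\Big).
\end{equation}

We now use Voisin's theorem \cite[Theorem 0.6 of the arXiv version]{V}, due to Ceresa \cite{C} for $s=1$: \emph{if $B_1$ is a very general plane curve of degree $s+3$, then $(B_1)_{(s)}\ne0$ in $\dA(J(B_1))$.} Such a curve has genus $\binom{s+2}{2}$.

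\begin{proposition}\label{prop:inj}
If $s\ge1$ and $f$ is very general with $\binom{s+2}{2}$ split handles, then $\mathcal Z$ is injective on $I_{s+2}$.
\end{proposition}

\begin{proof}
Let $A=\sum a_\nu[w_\nu]_{s+2}$ be in the kernel, with $w_\nu\in\Z^n$. The locus where a relative cycle is algebraically trivial is a countable union of closed subsets, and there are countably many $A$. So the relation $\sum a_\nu z(w_\nu)_{(s)}=0$ holds for all coverings of the type of $f$, and for their limits of compact type.

We may assume that $S$ has genus exactly $\binom{s+2}2$. Pinch $\partial S$ to a point. The base becomes a stable pointed curve $B_1\cup B_2$, and we may give $B_1$ the complex structure of a very general plane curve of degree $s+3$. The resulting coverings are \'etale over the node, so they deform with the pointed base and are limits of coverings of the type of $f$. The limit of $C$ consists of a connected covering $C_2$ of $B_2$ and $n$ copies of $B_1$, each attached at one point. The limit of $\tC$ has the same form, with $|\Gamma|$ copies. Both are of compact type, and the limit of $J$ is $J(C_2)\times J(B_1)^n$.

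A linear form $\lambda:\Z^n\to\Z$ defines a homomorphism from this limit to $J(B_1)$. Its composite with $h_w$ is constant on the component of $\tC$ over $B_2$. On the copies of $B_1$ it is given, up to translation, by the multiplications by $\lambda(\gamma w)$, $\gamma\in\Gamma$. Pushing the relation forward gives
\[
\sum_\nu a_\nu\sum_\gamma\lambda(\gamma w_\nu)^{s+2}\,(B_1)_{(s)}=0.
\]
By Voisin's theorem, the polynomial $A$ vanishes at every $\lambda$. Hence $A=0$.
\end{proof}

\subsection{Interpretation in terms of tautological rings}

\begin{proof}[Proof of Theorem \ref{th:converse}]
Theorem \ref{th:chow} gives (3)$\Rightarrow$(1), and (1)$\Rightarrow$(2) is clear. Assume (2). By Lemmas \ref{lem:handles} and \ref{lem:hecke}, $f$ has $\binom{2n+3}2$ split handles and $E\subset\mathcal H$. Put $U=Ee_1\subset W$. We shall show that $U$ is spanned by the basis vectors it contains.

\emph{Step 1.} The group $\Gamma$ permutes the subspaces $Ee_i$ transitively. Let $U=U_1,\dots,U_r$ be the distinct ones, so that $r\le n$. If $e_1\in U_a$, then $U\subset U_a$, and so $a=1$. The form
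\[
\Phi(w)=\prod_{a=1}^r\operatorname{dist}(w,U_a)^2
\]
has rational coefficients, is $\Gamma$-invariant and vanishes on $U$. Moreover
\[
\Phi(e_1+te_j)=\kappa\operatorname{dist}(e_j,U)^2\,t^2+O(t^3),
\]
where $\kappa>0$ does not depend on $j$.

Let $\beta\in E$ have zero diagonal. The cubic form $\Psi(w)=\sum_{i,j}\beta_{ji}w_i^2w_j$ is invariant, and $\Psi(e_1+te_j)=\beta_{j1}t+\beta_{1j}t^2$ for $j\ne1$. Put $\Omega=\Phi\Psi$ and $s=2r+1$. Then $\Omega$ has degree $s+2\le2n+3$.

\emph{Step 2.} By Proposition \ref{prop:inj} there is a linear form on $\mathcal Z(I_{s+2})$ which takes the value $\Omega(w)$ on $z(w)_{(s)}$ for every $w$. By \eqref{eq:z} it kills $\pi_*C_{(s)}$ for $\pi\in E$. By \Palg, these classes span the one-cycles of level $s$ in $R_E$. So it kills the component of level $s$ of $\{z(v),z(te_1)\}_\theta$, for $v\in U$ and $t\in\Q$. By \eqref{eq:zz} this yields the polynomial identity
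\[
\sum_{j}v_j\,\Omega(v+te_j)=0\qquad(v\in U).
\]
The term $j=1$ vanishes, since $v+te_1\in U$. Substitute $v=e_1+\tau\beta e_1$, divide by $\tau$, and set $\tau=0$. We get $\sum_{j\ne1}\beta_{j1}\Omega(e_1+te_j)=0$. The coefficient of $t^3$ gives
\[
\sum_{j\ne1}\beta_{j1}^2\operatorname{dist}(e_j,U)^2=0.
\]
Thus $e_j\in U$ whenever $\beta_{j1}\ne0$. By transitivity, every element of $E$ is a scalar plus an element with zero diagonal. So $U$ is spanned by basis vectors.

\emph{Conclusion.} For each $e_j\in U$ choose $\sigma_j\in E$ with $\sigma_je_1=e_j$. Since $\sigma_j\gamma e_1=\gamma e_j$, the matrix $\sigma_j$ is a permutation commuting with $\Gamma$, that is, a deck transformation of $f$. The map $\pi\mapsto\pi e_1$ is injective on $\mathcal H$, so the $\sigma_j$ span $E$. Hence $E=\Q[G]$, where $G$ is the group of deck transformations lying in $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:count}]
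By Lemma \ref{lem:hecke}, $E$ is spanned by $1$ and by the matrix $\alpha$ with all entries equal to $1$. By Theorem \ref{th:key}, \eqref{eq:z} and \eqref{eq:grad}, the one-cycles of level $d-2$ in $R_E$ lie in $\mathcal Z(I_d)$. We prove the reverse inclusion.

In $\Sym W$ put $u=\frac1n\sum e_i$ and $q_j=\sum_i(e_i-u)^j$. Then $q_1=0$, and $q_j\ne0$ for $j\ge2$ because $n\ge3$. The monomials $u^aq_{j_1}\cdots q_{j_r}$ with $j_i\ge2$ span the symmetric polynomials. The space $Ee_1$ consists of the vectors $xu+y(e_1-u)$. Expanding $[xu+y(e_1-u)]_d$ in $x$ and $y$, we see that the $\pi_*C_{(d-2)}$ span the image under $\mathcal Z$ of the space with basis
\[
u^d,\ u^{d-2}q_2,\ u^{d-3}q_3,\ \dots,\ q_d.
\]
This space has dimension $d$, and it accounts for the monomials with $r\le1$.

The derivation $\partial=\sum\partial/\partial e_i$ satisfies $\partial u=1$ and $\partial q_j=0$. For $r\ge2$, formula \eqref{eq:grad} therefore reads
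\[
\big\{\mathcal Z(u^{a+1}q_{j_1}\cdots q_{j_{r-1}}),\,\mathcal Z(uq_{j_r})\big\}_{\theta_\alpha}=-(a+1)\,\mathcal Z(u^aq_{j_1}\cdots q_{j_r}).
\]
By induction on $r$, $\mathcal Z(I_d)\subset R_E$ for all $d$. Proposition \ref{prop:inj} now gives both dimensions.

Finally let $g\ge24$. Take a connected simply branched covering of $\mathbb P^1$ of degree $4$ and genus $g-24$; its monodromy group is $\mathfrak S_4$. Replace an unbranched disc of the base by a surface of genus $6$ with the trivial covering. We obtain a topological type with six split handles and $g(C)=g$. For $s=2$ the two dimensions are $5$ and $4$, so \Palg{} fails.
\end{proof}

\subsection{Outlooks}

The invariant of \S\ref{sec:genus} detects cycles only modulo rational equivalence. It therefore leaves open whether \Palg{} can fail for $5\le g\le23$.

Theorem \ref{th:converse} needs some hypothesis on the covering, since Proposition \ref{prop:small} gives \Prat{} for every $E$ when $g\le4$. We do not claim that our bound on $g(C')$ is optimal. The proof uses it only to produce $\binom{2n+3}{2}$ split handles.

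\end{document}
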